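\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of sign changes of Kloosterman sums]{A short proof of sign changes of Kloosterman sums with almost prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P. Xi that $S(1,1;c)$ takes each sign for $\gg X/\log X$ squarefree $c\in(X,2X]$ with at most 10 prime factors. The weight is a single truncated divisor sum, as in recent work of G. Hu, J. Liu and Y. Zhang, but of degree nine. A pointwise inequality for this weight allows us to discard all unwanted moduli by Weil's bound. No sieve theorem, contour integration or machine computation is needed.
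\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the signs of the real numbers
\[S(m,n;c)=\sum_{\substack{a\bmod c\\(a,c)=1}}e\Big(\frac{ma+n\overline{a}}{c}\Big),\qquad a\overline a\equiv1\pmod c,\]
in the case $m=n=1$. Put $K(c)=S(1,1;c)/\sqrt c$. By A. Weil \cite{We} and T. Estermann \cite{Es},
\begin{equation}\label{eq:weil}|K(c)|\leq\tau(c)\qquad(c\geq1),\end{equation}
and N.V. Kuznetsov \cite{Ku} showed that sums of $K(c)$ over consecutive moduli have much cancellation. A conjecture of N.M. Katz \cite{Ka1} says that the angles $\arccos(K(p)/2)$, for $p$ prime, follow the Sato--Tate law
\[\ud\mu_{\rm ST}=\frac2\pi\sin^2\theta\,\ud\theta\qquad(0\leq\theta\leq\pi).\]
It is not even known that $K(p)$ takes both signs infinitely often.

E. Fouvry and Ph. Michel \cite{FM2} obtained both signs on squarefree moduli with at most 23 prime factors. This number was lowered to 18 by J. Sivak-Fischler \cite{SF}, to 15 by K. Matom\"aki \cite{Ma}, and to 10 by P. Xi \cite{Xi1}. Our purpose is to give a simple proof of the last result.

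\begin{theorem}[Xi]\label{thm}
There is an absolute constant $c_0>0$ such that, for either sign and all large $X$,
\[|\{X<c\leq2X:\ \pm S(1,1;c)>0,\ \mu^2(c)=1,\ \omega(c)\leq10\}|\geq c_0\frac{X}{\log X}.\]
\end{theorem}

The proof in \cite{Xi1} evaluates a Selberg sieve sum by a fourfold contour integral. It also uses the estimates of \cite{FKM} for trace functions over primes, bilinear estimates to prime and to composite moduli, a rearrangement inequality, and numerical integration by computer.

The number 10 has since been reduced to 7 \cite{Xi2}, 6 \cite{ZZ}, 5 \cite{Xiao} and 4 \cite{XL}, and very recently to 3 by Matom\"aki and Xi \cite{MX} and by G. Hu, J. Liu and Y. Zhang \cite{HLZ}. (According to \cite{MX}, the value 3 is also claimed in \cite{Liu}, which we have not seen.) These stronger results need more machinery than is used here. The proof in \cite{MX} combines two $\beta$-sieves, several equidistribution theorems and integrals computed by machine. That in \cite{HLZ} uses a preliminary Brun--Hooley sieve, second moments of Kloosterman sums, a Fourier representation of the weight and explicit bounds for sieve integrals. H. Li and M. Zhong \cite{LZ} avoid numerical work by means of linear forms in primes, but their construction involves only $O(X/\log^2X)$ moduli.

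The closest earlier work is \cite{HLZ}, and the framework of Section \ref{sec:2} is found there. Those authors use the unsquared sum $\sum_{d\mid n}\mu(d)(1-\log d/\log R)_+^2$. They show by finite differences that it is non-negative for $\omega(n)\leq3$, and they note that for $R=\sqrt n$ it vanishes on squarefree $n$ with $\omega(n)=4,6,8,\dots$. The untruncated sums $\sum_{d\mid n}\mu(d)\log^r(\sqrt n/d)$ had been applied to Kloosterman sums by S. Drappeau and J. Maynard \cite{DM}.

What we add is that, with the exponent 9, most of the remaining work disappears. The weight is bounded pointwise in terms of the nine smallest prime factors of $n$. This bound and \eqref{eq:weil} reduce the whole contribution of $\omega(n)>10$ to a geometric series, with no separate treatment of small primes. Moreover, the divisors close to $\sqrt n$ can be removed trivially, so we may work at the exact cutoff $\sqrt n$. The margin is then wide enough for a crude lower bound from products of three primes to finish the proof.

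Besides \eqref{eq:weil}, we quote two facts about Kloosterman sums: the Deligne--Katz bound for a complete sum to a prime modulus (Lemma \ref{lm:katz}), and the level of distribution $1/2$ of Fouvry and Michel (Lemma \ref{lm:FM}). Inputs of both kinds are also taken as known in \cite{Xi1}. No result proved in \cite{Xi1} or in the later improvements is used.

\medskip

\noindent{\bf Notation.} The letter $p$ always denotes a prime. As usual, $\mu$ is the M\"obius function, $\tau(n)$ counts the divisors of $n$, and $\omega(n)$ counts its distinct prime factors. We put $t_+=\max(t,0)$ and
\[\cL=\log X,\qquad D=X^{1/2}\exp(-\sqrt{\cL}),\qquad Z=X/D^2=\exp(2\sqrt{\cL}).\]
The symbol $o(1)$ refers to $X\to\infty$. We fix a smooth function $g\geq0$, supported in $[1,2]$, with $\int g=1$. Implied constants may depend on $g$.

\section{Outline of the proof}\label{sec:2}

Our weight is
\[w(n)=\cL^{-9}\sum_{d\mid n}\mu(d)\Big(\log\frac n{d^2}\Big)_+^9.\]
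For $n=p_1\cdots p_k$ with $p_1<\dots<p_k$ and $k\geq9$, put
\[b(n)=(\log p_1)(\log p_2)\cdots(\log p_9).\]

\begin{lemma}\label{lm:w}
Let $n$ be squarefree and $k=\omega(n)$.
\begin{itemize}
\item[(i)] If $k\leq10$, then $w(n)\geq0$.
\item[(ii)] If $k\geq11$, then $|w(n)|\leq9!\,2^{k-2}b(n)\cL^{-9}$.
\item[(iii)] If $k\geq11$ is odd, then $w(n)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $n=p_1\cdots p_k$ with $p_1<\dots<p_k$. Let $f(t)=t_+^9$ and $\Delta_iF(t)=F(t)-F(t-2\log p_i)$, so that $\cL^9w(n)=\Delta_1\cdots\Delta_kf(\log n)$. For $j\leq\min(k,9)$,
\[\Delta_1\cdots\Delta_jf(t)=\int_0^{2\log p_1}\!\!\cdots\int_0^{2\log p_j}f^{(j)}(t-u_1-\dots-u_j)\,\ud u_j\cdots\ud u_1\geq0.\]
Here $f^{(9)}$ is $9!$ times the indicator function of $(0,\infty)$. Hence for $k\geq10$ the function $\Delta_1\cdots\Delta_9f$ is non-decreasing, with values in $[0,9!\,2^9b(n)]$. So $\Delta_1\cdots\Delta_{10}f$ has values in the same interval, and (i) follows. If $k\geq11$, the remaining $k-10$ differences produce $2^{k-11}$ such values with a plus sign and $2^{k-11}$ with a minus sign. This gives (ii).

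Ten differences annihilate the polynomial $t^9=f(t)-f(-t)$, and the substitution $d\mapsto n/d$ changes the sign of $\log(n/d^2)$. Therefore, for $k\geq10$,
\[0=\sum_{d\mid n}\mu(d)\Big(\log\frac n{d^2}\Big)^9=(1-\mu(n))\cL^9w(n),\]
which proves (iii).
\end{proof}

Consider
\[H^\pm(X)=\sum_{\omega(n)\leq10}g\Big(\frac nX\Big)\mu^2(n)w(n)\big(|K(n)|\pm K(n)\big).\]
By the triangle inequality,
\begin{equation}\label{eq:H}H^\pm(X)\geq H_1(X)-H_2(X)-|H_3(X)|,\end{equation}
where
\begin{align*}
H_1(X)&=\sum_{\omega(n)\leq10}g\Big(\frac nX\Big)\mu^2(n)w(n)|K(n)|,\\
H_2(X)&=\sum_{\omega(n)>10}g\Big(\frac nX\Big)\mu^2(n)|w(n)K(n)|,\\
H_3(X)&=\sum_{n}g\Big(\frac nX\Big)\mu^2(n)w(n)K(n).
\end{align*}

\begin{proposition}\label{prop:1}
For all large $X$ we have $H_1(X)\geq\frac19X\cL^{-1}$.
\end{proposition}

\begin{proposition}\label{prop:2}
For all large $X$ we have $H_2(X)\leq\frac1{15}X\cL^{-1}$.
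\end{proposition}

\begin{proposition}\label{prop:3}
For all large $X$ we have $H_3(X)\ll X\cL^{-3/2}$.
\end{proposition}

These propositions and \eqref{eq:H} give $H^\pm(X)\gg X\cL^{-1}$. Each term of $H^\pm(X)$ is $O(1)$, because $w(n)K(n)\ll\tau(n)^2\leq4^{10}$ there. A term vanishes unless $n$ lies in the set counted in Theorem \ref{thm}. The theorem follows.

\section{Kloosterman sums: The two inputs}

\subsection{The algebraic input}
For $p\nmid a$, Weil's bound allows us to define $\vartheta_p(a)\in[0,\pi]$ by
\[S(\overline a^2,1;p)=2\sqrt p\cos\vartheta_p(a).\]
For squarefree $n$, the Chinese remainder theorem gives
\begin{equation}\label{eq:crt}K(n)=\prod_{p\mid n}2\cos\vartheta_p(n/p).\end{equation}
Let $\sym_j(\theta)=\sin((j+1)\theta)/\sin\theta$. These functions, for $j\geq0$, span the polynomials in $\cos\theta$, and $\int\sym_j\,\ud\mu_{\rm ST}=0$ for $j\geq1$.

\begin{lemma}[Deligne, Katz]\label{lm:katz}
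For $j\geq1$, any prime $p$ and any Dirichlet character $\chi$ modulo $p$,
\[\sum_{a=1}^{p-1}\chi(a)\,\sym_j(\vartheta_p(a))\ll_j\sqrt p.\]
\end{lemma}

This is the standard estimate behind the vertical Sato--Tate law; see \cite[Lemma 3.2]{Xi3} for this form. It is Deligne's theorem \cite{De} applied to the $j$-th symmetric power of the Kloosterman sheaf, pulled back by $a\mapsto\overline a^2$ and twisted by $\chi$. That sheaf has conductor $O_j(1)$. It is geometrically irreducible of rank $j+1\geq2$, since the Kloosterman sheaf has the connected geometric monodromy group $SL_2$ \cite[Theorems 4.1.1 and 11.1]{Ka2}.

We use it through the following consequence.

\begin{lemma}\label{lm:bil}
Let $j\geq1$, and let $\mathcal A\subset[1,M]$ and $\mathcal B\subset[1,N]$ be sets of integers coprime to $p$. Then
\[\sum_{m\in\mathcal A}\sum_{n\in\mathcal B}\sym_j(\vartheta_p(mn))\ll_jMN\Big(\frac1p+\frac1M+\frac1N+\frac p{MN}\Big)^{1/2}.\]
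\end{lemma}

\begin{proof}
By Lemma \ref{lm:katz}, we have $\sym_j(\vartheta_p(a))=\sum_\chi c_\chi\chi(a)$ with $c_\chi\ll_jp^{-1/2}$. Orthogonality gives $\sum_\chi|\sum_{m\in\mathcal A}\chi(m)|^2\leq M(M+p)$, and similarly for $\mathcal B$. By Cauchy's inequality the double sum is $\ll_j(MN(M+p)(N+p)/p)^{1/2}$, which is the stated bound.
\end{proof}

\subsection{The spectral input}
The next estimate comes from Kuznetsov's formula; see \cite[Proposition 2.1]{FM2}.

\begin{lemma}[Fouvry, Michel]\label{lm:FM}
Let $\psi$ be a smooth function supported in $[1,2]$. For every $A>0$ there is $B>0$ such that
\[\sum_{q\leq\sqrt X\cL^{-B}}\Big|\sum_{n\equiv0\,(\mathrm{mod}\,q)}\psi\Big(\frac nX\Big)K(n)\Big|\ll_{A,\psi}X\cL^{-A}.\]
\end{lemma}

\section{Proof of Proposition \ref{prop:1}: Products of three primes}

The use of \eqref{eq:crt} and the vertical Sato--Tate law to bound $|K(n)|$ from below goes back to \cite{Mi,FM1}. As in \cite{FM1,HLZ}, we need only the distribution of each factor separately, and we claim no novelty for this step.

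Let $\mathcal P$ be the set of ordered triples $\mathbf p=(p_1,p_2,p_3)$ of distinct primes $p_i\leq D$ with $X<p_1p_2p_3\leq2X$. The divisors of $n=p_1p_2p_3$ below $\sqrt n$ are then $1,p_1,p_2,p_3$. Hence $g(n/X)w(n)=G(\mathbf p)$, where
\[G(y_1,y_2,y_3)=g\Big(\frac yX\Big)\cL^{-9}\Big((\log y)^9-\sum_{i=1}^3\Big(\log\frac y{y_i^2}\Big)^9\Big),\qquad y=y_1y_2y_3.\]
By Lemma \ref{lm:w}(i), we have $G\geq0$ on $\mathcal P$ and
\begin{equation}\label{eq:H1}H_1(X)\geq\frac16\sum_{\mathbf p\in\mathcal P}G(\mathbf p)|K(p_1p_2p_3)|.\end{equation}
If three numbers in $[1,D]$ have product exceeding $X$, then each exceeds $Z$. In particular, the condition that the $p_i$ be distinct excludes only $O(\sum_{p>Z}X/p^2)=O(X/Z)$ triples, a negligible number.

\subsection{The total weight}
Put $W=\sum_{\mathbf p\in\mathcal P}G(\mathbf p)$. Write $p_1=X^{\alpha_1}$, $p_2=X^{\alpha_2}$ and $\alpha_3=1-\alpha_1-\alpha_2$, and set $\beta_i=1-2\alpha_i$. Let $\mathcal R$ be the triangle $\alpha_1,\alpha_2,\alpha_3<\frac12$ in the $(\alpha_1,\alpha_2)$-plane. Uniformly on compact subsets of $\mathcal R$, the prime number theorem gives
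\[\sum_{p_3\leq D}G(p_1,p_2,p_3)=\big(1-\beta_1^9-\beta_2^9-\beta_3^9+o(1)\big)\frac X{p_1p_2\alpha_3\cL}.\]
Summing over $p_1,p_2$ and exhausting $\mathcal R$ by closed triangles, we get
\[\liminf_{X\to\infty}\frac{W}{X\cL^{-1}}\geq\iint_{\mathcal R}(1-\beta_1^9-\beta_2^9-\beta_3^9)\frac{\ud\alpha_1\ud\alpha_2}{\alpha_1\alpha_2\alpha_3}.\]
The $\beta_i$ are positive with sum 1, so the integrand is non-negative. Also $\alpha_1\alpha_2\alpha_3\leq\frac1{27}$, the area of $\mathcal R$ is $\frac18$, and the mean of $\beta_i^9$ over $\mathcal R$ is $\int_0^12(1-\beta)\beta^9\ud\beta=\frac1{55}$. The integral is therefore at least $\frac{27}8\cdot\frac{52}{55}>3$. Thus, for large $X$,
\begin{equation}\label{eq:W}W\geq3X\cL^{-1}.\end{equation}

\subsection{Equidistribution of one angle}
We claim that, for each fixed $j\geq1$,
\begin{equation}\label{eq:weyl}\sum_{\mathbf p\in\mathcal P}G(\mathbf p)\,\sym_j(\vartheta_{p_1}(p_2p_3))\ll_jX\cL^{-2}.\end{equation}
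At a cost $O_j(X/Z)$, we may sum over all triples of primes up to $D$ with $p_2,p_3\neq p_1$. Split $(1,D]$ into $O(\cL^3)$ intervals whose endpoints have ratio at most $1+\cL^{-2}$. If $p_2,p_3$ lie in the intervals with right endpoints $M,N$, replace $G(\mathbf p)$ by $G(p_1,M,N)$. On $[1,D]^3$, the function $G$ and its first derivatives with respect to the $\log y_i$ are $O(1)$. So the error is $O_j(\cL^{-2})$ for each triple, and it is zero unless $p_1p_2p_3\leq2X$. The total error is $O_j(X\cL^{-2})$.

If $G(p_1,M,N)\neq0$, then $X<p_1MN\leq2X$, so that $p_1$, $M$, $N$ and $MN/p_1$ all exceed $Z$. By Lemma \ref{lm:bil}, the sum over $p_2,p_3$ in the two intervals is then $\ll_jXZ^{-1/2}/p_1$. Summing over $p_1$ and the $O(\cL^6)$ pairs of intervals gives $O_j(X\cL^7Z^{-1/2})$. This proves \eqref{eq:weyl}.

\subsection{Conclusion}
Let $\nu_X$ be the probability measure on $[0,\pi]^3$ obtained by placing, for each $\mathbf p\in\mathcal P$, the mass $G(\mathbf p)/W$ at the point
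\[\big(\vartheta_{p_1}(p_2p_3),\ \vartheta_{p_2}(p_1p_3),\ \vartheta_{p_3}(p_1p_2)\big).\]
Put $\Phi(\theta_1,\theta_2,\theta_3)=\prod_i|2\cos\theta_i|$. By \eqref{eq:crt}, \eqref{eq:H1} and \eqref{eq:W},
\begin{equation}\label{eq:H1b}H_1(X)\geq\frac12X\cL^{-1}\int\Phi\,\ud\nu_X.\end{equation}
By compactness, there is a sequence $X\to\infty$ along which $\int\Phi\,\ud\nu_X$ tends to its lower limit and $\nu_X$ converges weakly to a probability measure $\nu$. By \eqref{eq:W}, \eqref{eq:weyl} and symmetry, all three marginals of $\nu$ equal $\mu_{\rm ST}$.

From the Fourier series $\log|2\cos\theta|=\cos2\theta-\frac12\cos4\theta+\cdots$ and the formula $\ud\mu_{\rm ST}=\frac1\pi(1-\cos2\theta)\ud\theta$, we read off $\int\log|2\cos\theta|\,\ud\mu_{\rm ST}=-\frac12$. Jensen's inequality now gives
\[\liminf_{X\to\infty}\int\Phi\,\ud\nu_X=\int\Phi\,\ud\nu\geq\exp\Big(\int\log\Phi\,\ud\nu\Big)=e^{-3/2}>\frac29.\]
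Together with \eqref{eq:H1b}, this proves Proposition \ref{prop:1}.

\section{Proof of Proposition \ref{prop:2}: Moduli with many prime factors}

\subsection{Removing one prime}
We first pass to a logarithmic average, by a device familiar from mean values of multiplicative functions (cf. \cite[Chapter 0]{HT}). By Lemma \ref{lm:w}(iii), only squarefree $n\in(X,2X]$ with $\omega(n)=12,14,\dots$ contribute to $H_2(X)$. For any factorization $n=mp$ of such an $n$ we have $b(n)\leq b(m)$. So \eqref{eq:weil} and Lemma \ref{lm:w}(ii) give
\[|w(n)K(n)|\leq9!\,4^{\omega(m)}b(m)\cL^{-9}.\]
Also, by Chebyshev's estimate,
\[\sum_{p\mid n,\ p>\sqrt{\cL}}\log p\geq\cL-O(\sqrt{\cL}).\]
Hence
\[H_2(X)\leq(1+o(1))\frac{9!}{\cL^{10}}\sum_{\substack{j\geq11\\j\text{ odd}}}4^j\sum_{\omega(m)=j}\mu^2(m)b(m)\sum_{p>\sqrt{\cL}}g\Big(\frac{mp}X\Big)\log p.\]
The sum over $p$ vanishes unless $X/m\geq\frac12\sqrt{\cL}$. In that case it is at most $(1+o(1))X/m$, uniformly in $m$, by the prime number theorem. Thus
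\begin{equation}\label{eq:H2}H_2(X)\leq(1+o(1))\frac{9!\,X}{\cL^{10}}\sum_{\substack{j\geq11\\j\text{ odd}}}4^jU_j,\qquad U_j=\sum_{\substack{m\leq X\\\omega(m)=j}}\frac{\mu^2(m)b(m)}m.\end{equation}

\subsection{Comparison with an integral}
We use Mertens' estimate in the form $\sum_{p\leq y}(\log p)/p\leq\log y$, valid for all $y\geq1$ \cite[(3.24)]{RS}. It implies that
\begin{equation}\label{eq:mertens}\sum_p\frac{\log p}p\,\phi(\log p)\leq\int_0^\infty\phi(x)\,\ud x\end{equation}
for every non-increasing $\phi\geq0$ on $(0,\infty)$. Indeed, it gives \eqref{eq:mertens} for the indicator function of each interval $\{x:\phi(x)>t\}$, and we integrate over $t>0$.

For $x_1,\dots,x_j>0$ with sum at most $\cL$, let $\phi(x_1,\dots,x_j)$ be the reciprocal of the product of the $j-9$ largest $x_i$. Put $\phi=0$ if the sum exceeds $\cL$. This function is symmetric, and non-increasing in each variable. Applying \eqref{eq:mertens} to each variable in turn, we obtain
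\[U_j\leq\frac1{j!}\sum_{p_1,\dots,p_j}\phi(\log p_1,\dots,\log p_j)\prod_{i=1}^j\frac{\log p_i}{p_i}\leq V_j(\cL),\]
where
\[V_j(y)=\int_{\substack{0<x_1<\dots<x_j\\x_1+\dots+x_j\leq y}}\frac{\ud x_1\cdots\ud x_j}{x_{10}\cdots x_j}=y^9V_j(1).\]
Integrate the last identity against $e^{-y}\ud y$ over $y>0$, and substitute $u_i=1-e^{-x_i}$. This gives
\[9!\,V_j(1)=\int_{0<x_1<\dots<x_j}\frac{e^{-x_1-\dots-x_j}}{x_{10}\cdots x_j}\,\ud x_1\cdots\ud x_j=\int_{0<u_1<\dots<u_j<1}\frac{\ud u_1\cdots\ud u_j}{x_{10}\cdots x_j}.\]

Since $\ud x_i/\ud u_i=1/(1-u_i)\geq\max(1,4u_i)$, we have both $x_i\geq u_i$ and $x_i\geq2u_i^2$. Use the first inequality for $10\leq i\leq j-2$ and the second for $i=j-1,j$. Integration over $u_1,\dots,u_9$ yields $u_{10}^9/9!$. Each of the next $j-11$ integrations has the form $\int_0^vu^9\,\ud u/u=v^9/9$. The last two give
\[\int_0^1\frac1{2v^2}\int_0^v\frac{u^9}{2u^2}\,\ud u\,\ud v=\frac1{224}.\]
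Therefore, for every $j\geq11$,
\begin{equation}\label{eq:U}9!\,U_j\leq\frac{9^{11-j}}{224\cdot9!}\,\cL^9.\end{equation}

\subsection{Conclusion}
By \eqref{eq:H2} and \eqref{eq:U},
\[\limsup_{X\to\infty}\frac{H_2(X)}{X\cL^{-1}}\leq\frac{4^{11}}{224\cdot9!}\sum_{i\geq0}\Big(\frac49\Big)^{2i}=\frac{4^{11}}{224\cdot9!}\cdot\frac{81}{65}=\frac{1024}{15925}<\frac1{15}.\]
Proposition \ref{prop:2} follows.

\section{Proof of Proposition \ref{prop:3}: The signed sum}

If $n\leq2X$ and $d>D$, then $(\log(n/d^2))_+\ll\sqrt{\cL}$. By \eqref{eq:weil}, the divisors $d>D$ in $w(n)$ therefore contribute to $H_3(X)$ an amount
\[\ll\cL^{-9/2}\sum_{n\leq2X}\tau(n)^2\ll X\cL^{-3/2}.\]
In what remains, write $\mu^2(n)=\sum_{h^2\mid n}\mu(h)$. The terms with $h>\cL^{10}$ contribute
\[\ll\sum_{h>\cL^{10}}\tau(h^2)^2\sum_{m\leq2X/h^2}\tau(m)^2\ll X\cL^3\sum_{h>\cL^{10}}h^{-3/2}\ll X\cL^{-2}.\]
Consequently
\[H_3(X)=\sum_{d\leq D}\sum_{h\leq\cL^{10}}\mu(d)\mu(h)\sum_{n:\ d\mid n,\ h^2\mid n}g\Big(\frac nX\Big)\Big(\frac{\log(n/d^2)}{\cL}\Big)^9K(n)+O(X\cL^{-3/2}).\]
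As $\log(n/d^2)=\log(n/X)+\log(X/d^2)$, the ninth power is a polynomial in $\log(n/X)$ whose coefficients are $O(1)$ and independent of $n$. The inner sum runs over the multiples of $q=\operatorname{lcm}(d,h^2)$, and $q\leq D\cL^{20}\leq\sqrt X\cL^{-B}$ for any fixed $B$ and large $X$. Each $q$ arises from at most $\cL^{30}$ pairs $(d,h)$, because $q/d$ divides $h^2$.

We apply Lemma \ref{lm:FM} with $A=32$ to the ten functions $\psi(x)=g(x)(\log x)^i$, $0\leq i\leq9$. It shows that the triple sum is $O(X\cL^{-2})$. This proves Proposition \ref{prop:3}, and with it Theorem \ref{thm}.

\end{document}
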